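\documentclass[twocolumn,floats,prl,aps]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Fermion exchanges keep dilute exciton condensates unpolarized and dark\\ at any layer separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Born and Hartree-Fock calculations predict that the exchange interaction between dipolar excitons changes sign when the electron and hole layers are moved apart, making their condensate fully polarized. We show that this does not happen in the dilute limit. For any layer separation and any carrier masses, the exact four-carrier problem has either a spin-singlet biexciton or a singlet scattering length strictly smaller than the triplet one. This preference for opposite spins survives a weak dark-bright splitting, and we express the polarization energy through the exact scattering lengths. For bosons with an exchange of this sign, we also prove, without mean-field approximation, that any finite polarization and any macroscopic dark-bright coherence cost an extensive energy. The sign we obtain is the one required by recent experiments on van der Waals bilayers.
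\end{abstract}

\maketitle

The kinetic energy of a Bose gas does not depend on how its particles are shared among degenerate spin states. The spin structure of a condensate is therefore set by interactions, as is its stability against fragmentation \cite{noz}. Excitons have two dark states $(\pm2)$ and two bright states $(\pm1)$, the latter being higher by a small energy $\delta$ \cite{CBC}. Since the Coulomb interaction ignores spin, the polarization of their condensate is decided by carrier exchanges.

Combescot, Combescot, Alloing and Dubin \cite{CCAD} evaluated these exchanges in the Born approximation, for electrons and holes in planes a distance $d$ apart. They found a dark condensate which is unpolarized for $d<d^*\simeq0.5\,a_X$, where $a_X$ is the Bohr radius, and fully polarized for $d>d^*$. Hartree-Fock theory gives a similar transition \cite{FRT,Wu}. Shiau \emph{et al.}\ \cite{Shiau} later related the amplitudes of the various spin channels to all orders, but kept the Born sign at large $d$. They concluded that large dipoles give either a polarized condensate or, if carrier spins are conserved, a ``gray'' one with a coherent bright part \cite{gray}.

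There are reasons to doubt this sign. Numerical two-exciton potentials for immobile holes place the singlet channel below the triplet one \cite{SZ}. Moreover, Qi \emph{et al.}\ \cite{Qi} have reported a two-component condensate in MoSe$_2$/WSe$_2$ bilayers at a spacing where Hartree-Fock theory predicts a ferromagnet. They had to take the exchange constant as a fitting parameter.

In this letter we determine the sign of the low-energy exchange to all orders in the Coulomb interaction, for every $d$ and every mass ratio. It always favors opposite spins. As a result, neither the polarization switch nor the exchange-driven gray phase exists in the dilute equilibrium gas. We first establish what this sign implies for elementary bosons. We then derive it from the electron-hole Hamiltonian, and finally explain why the Born approximation misses it.

\textbf{Simplified approach}: We start with elementary bosons of mass $M=m_e+m_h$ which carry the exciton spins.

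\textbf{(i)} In an $s$-wave collision, the spin state of two excitons is symmetric. The two electrons and the two holes then form either two singlets or two triplets. The first case corresponds to the single state
\begin{equation}\label{s}
|s\rangle=\tfrac12\big(|2,-2\rangle+|{-2},2\rangle+|1,-1\rangle+|{-1},1\rangle\big),
\end{equation}
the phases of the bright states being chosen to make all signs positive. The nine triplet-triplet states, which include $|2,2\rangle$, all scatter alike. This leads us to
\begin{equation}\label{Hbar}
\bar H=\sum_i\Big(\frac{p_i^2}{2M}+\delta\,\Pi_i\Big)+\sum_{i<j}\big[v(r_{ij})-J(r_{ij})P_{ij}\big]
\end{equation}
for $N=nL^2$ bosons in a periodic box of size $L$. Here $\Pi_i$ projects on the bright states, $P_{ij}$ projects on $|s\rangle$, and $v$ and $J$ are bounded and continuous.

With contact amplitudes $g_T$ and $g_S$ for the two channels, a uniform condensate $\psi_\sigma$ with bright density $n_b$ has the mean-field energy density \cite{Wu,Shiau}
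\begin{equation}\label{mf}
\mathcal E=\frac{g_T}{2}n^2-\frac{g_T-g_S}{2}\,|\psi_2\psi_{-2}+\psi_1\psi_{-1}|^2+\delta\,n_b .
\end{equation}
The modulus is at most $n/2$. So, for $g_T>g_S$, the minimum is dark and unpolarized.

\textbf{(ii)} For $J\geq0$, this conclusion holds beyond mean field, for any $v$ and any density. We introduce linearly polarized states through $|{\pm2}\rangle=(|x\rangle\pm i|y\rangle)/\sqrt2$ and $|{\pm1}\rangle=(|x'\rangle\pm i|y'\rangle)/\sqrt2$. Then $2|s\rangle=|D\rangle+|B\rangle$, with
\begin{equation}
|D\rangle=|xx\rangle+|yy\rangle,\qquad |B\rangle=|x'x'\rangle+|y'y'\rangle .
\end{equation}
In both the circular and the linear basis, the off-diagonal spin matrix elements of $\bar H$ are nonpositive. Hence $e^{-t\bar H}$ preserves positivity, and the lowest state can be taken nonnegative. As such a state can be symmetrized, the bosonic ground-state energy $E_{\min}$ is also the lowest energy of distinguishable particles.

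\emph{Polarization.} The numbers $K=N_2-N_{-2}$ and $K'=N_1-N_{-1}$ are conserved, and by symmetry we may take $K,K'\geq0$. We claim that the lowest energy in this sector obeys
\begin{equation}\label{gap}
E(K,K')-E_{\min}\;\geq\;\epsilon\equiv\tfrac14\big(\mathcal J_{K}+\mathcal J_{K'}\big),
\end{equation}
where $\mathcal J_K$ is the minimum of $\sum_{i<j\leq K}J(r_{ij})$ over the positions of $K$ points in the box.

For $J>0$, this cost is extensive at any polarization $p=K/N>0$. Indeed, let us cut the box into $\lfloor\sqrt{K/2}\rfloor^2$ equal squares. At least $K/2$ pairs share a square, and the diagonal $b$ of a square tends to $2/\sqrt{np}$. So $\mathcal J_K\geq(K/2)\min_{r\leq b}J(r)$. The ordering of levels is known for antiferromagnetic lattice bosons \cite{KT,YK}, but it does not by itself exclude spontaneous polarization in the thermodynamic limit. Equation (\ref{gap}) does.

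To prove it, we use valence-bond diagrams, as in loop representations of quantum magnets \cite{AN}. A diagram $\alpha$ leaves $K$ dark particles single, in a spin state $u$, and $K'$ bright particles single, in a state $u'$. It groups the others in pairs, each in state $|D\rangle$ or $|B\rangle$. Acting on a diagram, $4P_{ij}$ gives zero if one of $i,j$ is dark and the other bright. Otherwise it puts $(i,j)$ in the state $|D\rangle+|B\rangle$, and:
\begin{itemize}
\item[(a)] if $i$ and $j$ were paired together, a factor 2 appears;
\item[(b)] if they were in different pairs, their former partners form a pair of the same type;
\item[(c)] if only one was single, the partner of the other becomes single;
\item[(d)] if both were single, a factor $u_x^2+u_y^2$, or its bright analog, appears.
\end{itemize}
For amplitudes $c_\alpha(\mathbf r_1,\dots,\mathbf r_N)$, we write $\Lambda c=\sum_\alpha c_\alpha|\alpha\rangle$. Rules (a)--(c) and the remaining terms of $\bar H$ define an operator $\tilde H$ on these amplitudes. It does not depend on $(u,u')$, and its off-diagonal elements are nonpositive. So, if we start from $c_\alpha(0)>0$, the amplitudes $c(t)=e^{-t\tilde H}c(0)$ stay nonnegative.

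For circular singles, $(u,u')=(|2\rangle,|1\rangle)$, rule (d) gives zero, so that $\bar H\Lambda_c=\Lambda_c\tilde H$. For linear singles, $(u,u')=(|x\rangle,|x'\rangle)$, it gives $\bar H\Lambda_l=\Lambda_l\tilde H-\mathcal R$, where $\mathcal R$ collects the terms $J(r_{ij})P_{ij}$ acting on two dark or two bright singles. Component by component in the linear basis, we have $P|xx\rangle\geq\frac14|xx\rangle$, and likewise for $x'$. Hence $\mathcal Rc\geq\epsilon\Lambda_lc$ for $c\geq0$.

It follows that $F(t)=e^{\epsilon t}\Lambda_lc(t)$ satisfies $(\partial_t+\bar H)F\leq0$, which gives
\begin{equation}
0\leq F(t)\leq e^{-t\bar H}F(0).
\end{equation}
Each linear diagram has nonnegative components, one of which equals 1. So $\|c_\alpha(t)\|\leq\|\Lambda_lc(t)\|$, and
\begin{equation}\label{decay}
\|e^{-t\bar H}\Lambda_cc(0)\|=\|\Lambda_cc(t)\|\leq{\rm const}\times e^{-t(E_{\min}+\epsilon)} .
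\end{equation}
Finally, in the circular basis, every spin configuration of the sector $(K,K')$ appears in $\Lambda_cc(0)$ with a positive weight: one pairs each $(-2)$ with a $(+2)$ and each $(-1)$ with a $(+1)$. The state $\Lambda_cc(0)$ thus overlaps the nonnegative lowest state of this sector. Letting $t\to\infty$ in Eq.~(\ref{decay}) gives Eq.~(\ref{gap}).

\emph{Brightness.} In any state, we measure the dark-bright coherence by $C=\langle\sum_i\eta(\mathbf r_i)\,|x'\rangle\langle x|_i\rangle$, where $\eta$ is an arbitrary function with $|\eta|\leq1$. If $N_x$ and $N_{x'}$ are the mean populations, then
\begin{equation}\label{nogray}
\langle\bar H\rangle-E_{\min}\;\geq\;\delta\,|C|^2/N_x ,
\end{equation}
and the same holds with $y$ for $x$ or $y'$ for $x'$. A coherence of order $N$ therefore costs an extensive energy, however large the interaction is compared to $\delta$.

To see this, we replace each component of the wave function in the linear basis by its modulus. The energy does not increase and the populations do not change. The coherence for $\eta=1$ becomes a real number $C_0\geq|C|$. We then rotate all spins in the $(x,x')$ plane, which leaves $|s\rangle$ invariant and only affects the $\delta$ term. We choose the angle that makes the $x'$ population equal to the smaller eigenvalue of the matrix with diagonal $(N_x,N_{x'})$ and off-diagonal element $C_0$. As the larger eigenvalue is at least $N_x$, the smaller one is at most $N_{x'}-C_0^2/N_x$. The energy has thus dropped by at least $\delta\,|C|^2/N_x$, and it cannot go below $E_{\min}$.

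\textbf{Composite boson approach}: It remains to find the actual sign of the exchange. We consider the Hamiltonian $H$ of 2D electrons and holes with masses $m_e$ and $m_h$, with repulsion $e^2/r$ between like carriers and attraction $-e^2/\sqrt{r^2+d^2}$ between unlike ones. The exciton ground state has energy $E_0$ and a normalized wave function $\varphi>0$. The dark-bright splitting comes from a weak, bounded, short-range repulsion $w\geq0$ between an electron and a hole with antiparallel spins. We first set $w=0$.

\emph{(i) Two excitons}

If the spectrum of two electrons and two holes extends below $2E_0$, its bottom is a bound state. (Were a trion and a free carrier the lowest threshold, their Coulomb attraction would bind them.) This biexciton is nodeless, so its spin state is $|s\rangle$, and opposite spins are favored.

The case in question is the other one, which is met at large $d$ \cite{SZ,Lee}. Then $H\geq2E_0$, and two free excitons form the only open channel at threshold. We remove the center of mass and integrate over $\mathbf r_i=\mathbf r_{e_i}-\mathbf r_{h_i}$ and the exciton separation $\mathbf R$. The gradient is weighted by the masses so that the kinetic energy reads $-\nabla^2$. With $V$ the Coulomb energy, we set
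\begin{equation}
Q[f,g]=\int\big[\nabla f\cdot\nabla g+(V-2E_0)fg\big].
\end{equation}
The absence of a biexciton means that $Q[f]\equiv Q[f,f]\geq0$ for every real $f$ of bounded support, whatever its symmetry.

From scattering theory we take the real $s$-wave solutions of $(H-2E_0)\Psi=0$. The singlet solution $\Psi_S$ is even under electron exchange and under hole exchange, while the triplet solution $\Psi_T$ is odd under both. They define the 2D scattering lengths through
\begin{equation}\label{asym}
\Psi_{S,T}\simeq\varphi(\mathbf r_1)\varphi(\mathbf r_2)\ln(R/a_{S,T})
\end{equation}
for large $R$, the dipolar tail giving corrections of order $R^{-1}\ln R$. In the exchanged arrangement $(e_1h_2)(e_2h_1)$, the same form holds with a plus sign for $\Psi_S$ and a minus sign for $\Psi_T$.

Our central result is that, \emph{for all $d$, $m_e$ and $m_h$ for which no biexciton exists,}
\begin{equation}\label{main}
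a_S<a_T .
\end{equation}
The nodal argument familiar from two-electron systems \cite{LM,Herring} orders the levels of a finite box, but leaves open a difference that is negligible in a large sample. To get a strict inequality between scattering lengths, we combine it with a minimum principle of the Spruch-Rosenberg type \cite{SR}.

Let $\Xi=|\Psi_T|$ and $\chi=\Psi_S-\Xi$. In both arrangements $\chi$ tends to $\varphi\varphi\ln(a_T/a_S)$, with no logarithmic growth. Let $\theta$ be a cutoff which decreases smoothly from 1 to 0, as a function of the logarithm of the hyperradius, when the latter goes from $\rho$ to $\rho^2$. We have the identity
\begin{equation}\label{ims}
Q[\theta\chi]=Q[\theta^2\chi,\chi]+\int\chi^2|\nabla\theta|^2 .
\end{equation}
Because $\mathbf R$ is two-dimensional, the last term is of order $1/\ln\rho$.

The Schr\"odinger equation gives $Q[g,\Psi_{S,T}]=0$ for any $g$ of bounded support. In particular, $Q[\theta^2\Xi,\Xi]=Q[\theta^2\Psi_T,\Psi_T]=0$. We are left with
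\begin{eqnarray}\label{wr}
Q[\theta^2\chi,\chi]&=&Q[\theta^2\Xi,\Psi_S]-Q[\theta^2\Psi_S,\Xi]\nonumber\\
&=&\int\nabla\theta^2\cdot\big(\Xi\nabla\Psi_S-\Psi_S\nabla\Xi\big),
\end{eqnarray}
where the first term on the right is zero and has been added to form a Wronskian. This integral only involves the asymptotic region. The radial Wronskian of the two logarithms is $R^{-1}\ln(a_S/a_T)$, the relative kinetic energy is $-(\hbar^2/M)\nabla_R^2$, and $\theta^2$ changes by $-1$. Each arrangement thus contributes $(2\pi\hbar^2/M)\ln(a_T/a_S)$, so that
\begin{equation}\label{id}
\frac{4\pi\hbar^2}{M}\ln\frac{a_T}{a_S}=\lim_{\rho\to\infty}Q\big[\theta(\Psi_S-|\Psi_T|)\big]\;\geq\;0 .
\end{equation}

To show that the inequality is strict, we take a smooth $f$ of bounded support and define $\Phi[f]=-\frac12Q[f,\Xi]$. By Green's formula, this is the integral of $f|\nabla\Psi_T|$ over the nodal surface of $\Psi_T$. For large $\rho$ we have $Q[f,\theta\chi]=2\Phi[f]$, and the Cauchy-Schwarz inequality for $Q$ gives
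\begin{equation}\label{lower}
\frac{\pi\hbar^2}{M}\ln\frac{a_T}{a_S}\;\geq\;\frac{\Phi[f]^2}{Q[f]} .
\end{equation}
If $\Phi[f]$ vanished for all $f$, then $\Xi$ would be a nonnegative solution of the Schr\"odinger equation. For Kato-class potentials, which include the 2D Coulomb potential, such a solution is either zero or everywhere positive, by Harnack's inequality \cite{AS}. But $\Xi$ vanishes at $\mathbf r_{e_1}=\mathbf r_{e_2}$. So $\Phi[f]\neq0$ for some $f$, which proves Eq.~(\ref{main}).

Threshold resonances, for which the logarithm in Eq.~(\ref{asym}) is replaced by a constant, are no exception. In the singlet channel such a resonance means $a_S=0$. In the triplet channel it is impossible: it would give $Q[\theta\Xi]=\int\Psi_T^2|\nabla\theta|^2\to0$, and again $\Phi=0$.

We now restore the splitting. It does not act on a $(+2,+2)$ pair, which keeps the length $a_T$. A $(+2,-2)$ pair is made of four distinguishable carriers, which feel the extra potential $W=w(\mathbf r_{e_1}-\mathbf r_{h_2})+w(\mathbf r_{e_2}-\mathbf r_{h_1})$. Its zero-energy solution $\Psi_D$ has the form (\ref{asym}), with a length $a_D$, in the dark arrangement. It decays in the exchanged arrangement, which is bright and lies $2\delta$ higher.

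We repeat Eqs.~(\ref{ims}) and (\ref{wr}) with $Q_W[f,g]=Q[f,g]+\int Wfg$ and $\chi=\Psi_D-\Psi_+$, where $\Psi_+=\max(\Psi_T,0)$. Only the dark arrangement now contributes to the Wronskian, while $Q_W[\theta^2\Psi_+,\Psi_+]=\int W\theta^2\Psi_+^2$. Hence
\begin{equation}
\frac{2\pi\hbar^2}{M}\ln\frac{a_T}{a_D}=\lim_{\rho\to\infty}Q_W[\theta\chi]-\int W\Psi_+^2 .
\end{equation}
The last integral converges. In the dark arrangement, $W$ only meets exponential tails. In the bright one, the open-channel part of $\Psi_T$ is negative, so that $\Psi_+$ is bounded by the closed-channel part, whose norm is of order $R^{-3}\ln R$. Using $Q_W[\theta\chi-f]\geq0$ and $Q[f,\Psi_+]=-\Phi[f]$, we get
\begin{equation}\label{split}
\frac{2\pi\hbar^2}{M}\ln\frac{a_T}{a_D}\geq2\Phi[f]-Q[f]-\int W(\Psi_++f)^2 .
\end{equation}
The first two terms do not depend on $w$, and their sum is positive for a suitably scaled $f$. The last term is linear in $w$. So, at every $d$ without a biexciton, $a_D<a_T$ for a weak enough splitting, and Eq.~(\ref{split}) gives a sufficient condition.

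For $\delta\to0$ we can obtain $a_D$ explicitly. Outside the interaction range, the bright component is the Bessel function ${\rm K}_0(\kappa R)$, with $\hbar^2\kappa^2=2M\delta$. For $\kappa R\ll1$ it is proportional to $\ln(R/\ell)$, where $\ell=2e^{-\gamma}/\kappa$ and $\gamma$ is Euler's constant. In this region $\Psi_D=A\Psi_S+(1-A)\Psi_T$. Matching in the bright arrangement gives $A\ln(\ell/a_S)=(1-A)\ln(\ell/a_T)$. Matching in the dark one gives $\ln(a_T/a_D)=A\ln(a_T/a_S)$. Therefore
\begin{equation}\label{aD}
\ln\frac{a_T}{a_D}\simeq\frac{\ln(\ell/a_T)}{\ln(\ell^2/a_Sa_T)}\,\ln\frac{a_T}{a_S}.
\end{equation}
This is positive, and $a_D$ tends to $\sqrt{a_Sa_T}$.

\emph{(ii) Large exciton number}

If a biexciton exists, pairing opposite spins gains a finite energy per exciton as $n\to0$, and this gain survives a weak $w$. A polarized exciton condensate then cannot be the ground state.

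Otherwise we use the standard low-density expansion, in which only pair collisions matter, through their scattering lengths. The exciton gas is then described by Eq.~(\ref{Hbar}), with any $v$ and $v-J$ having the lengths $a_T$ and $a_S$. We may choose a short-range $v>0$ and $J=\lambda v$. When $\lambda$ goes from 0 to 1, the length of $(1-\lambda)v$ decreases continuously from $a_T$ to 0. Equation (\ref{main}) therefore gives $\lambda>0$, and the bounds (\ref{gap}) and (\ref{nogray}) apply to this description.

The size of the effect follows from the 2D amplitudes \cite{Schick}
\begin{equation}\label{g}
g_c\simeq\frac{4\pi\hbar^2/M}{\ln(1/na_c^2)},\qquad c=S,T,D .
\end{equation}
For $\delta\gg g_Tn$, the bright states are only virtual, and $\mathcal E=\frac12g_T(n_2^2+n_{-2}^2)+g_Dn_2n_{-2}$. A polarization $p$ costs $\frac14(g_T-g_D)n^2p^2$. For $\delta\lesssim g_Tn$, Eq.~(\ref{mf}) gives instead $\frac18(g_T-g_S)n^2p^2$, while $a_D\simeq\sqrt{a_Sa_T}$. To leading order as $n\to0$, both regimes are covered by
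\begin{equation}\label{Ep}
\mathcal E(p)-\mathcal E(0)\simeq\frac{2\pi\hbar^2n^2}{M}\,\frac{\ln(a_T/a_D)}{\ln^2(na_T^2)}\;p^2 .
\end{equation}

This is of the same order in $1/\ln(1/na_T^2)$ as the Bogoliubov correction to the total energy, so we must check that the latter does not compete. For two components, the correction is \cite{PA}
\begin{equation}
\frac{M}{8\pi\hbar^2}\sum_\pm\mu_\pm^2\ln\frac{\mu_\pm}{\mu_0}.
\end{equation}
Here $\mu_++\mu_-=g_Tn$ and $\mu_+\mu_-=(g_T^2-g_D^2)n_2n_{-2}$. The scale $\mu_0\sim g_Tn$ is the one at which the amplitudes are defined, which changes Eq.~(\ref{g}) only at subleading order. The polarization enters only through $\mu_-\simeq\frac12(g_T-g_D)n(1-p^2)$. The $p$-dependent part is thus of order $(M/\hbar^2)g_T(g_T-g_D)n^2$, smaller than Eq.~(\ref{Ep}) by one power of the logarithm. When the bright modes are active, they couple to the condensate only through $g_T-g_S$ and give a still smaller term.

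According to Eq.~(\ref{Ep}), the dark condensate has a finite spin susceptibility. A Zeeman splitting between $(\pm2)$ polarizes it linearly, up to saturation at
\begin{equation}\label{sat}
\Delta_{\rm sat}\simeq\frac{8\pi\hbar^2n}{M}\,\frac{\ln(a_T/a_D)}{\ln^2(na_T^2)} .
\end{equation}

\textbf{Dipolar excitons}: The direct Born scattering between dipolar excitons is $\xi=4\pi e^2d/L^2$. With $\mu$ the reduced mass and $a_X=\hbar^2/\mu e^2$, the parameter of the Born expansion is
\begin{equation}
\frac{M\xi L^2}{4\pi\hbar^2}=\frac{M}{\mu}\,\frac{d}{a_X}\geq\frac{4d}{a_X}.
\end{equation}
It is at least 2 at the predicted threshold $d^*$, so the sign change occurs where the expansion has no small parameter.

The origin of the wrong sign is simple. In the Born state, excitons overlap freely despite their repulsion. The Pauli principle is then the only way to keep carriers apart, and parallel spins seem favorable. In the exact state, correlations keep them apart in both channels, and the node required by parallel spins can only cost energy. The Heitler-London approximation fails in a similar way for distant hydrogen atoms \cite{Herring}. Dipolar repulsion can make the exchange very small \cite{Mazuz}, but Eq.~(\ref{id}) shows that it cannot reverse it.

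The proof of Eq.~(\ref{main}) does not use the form of the Coulomb potential, beyond the existence of the scattering states (\ref{asym}). It holds for any real, local, spin-independent interaction of Kato class that supports such states, so it also covers the effective potentials of finite-width wells and of screened van der Waals layers. The exchange constant $g_X$ fitted in Ref.~\cite{Qi} corresponds to $(g_T-g_S)/2$. We find it positive in the dilute limit, as the measurements require. We attempt no numerical comparison, because these experiments do not reach the regime $\ln(1/na_T^2)\gg1$.

\textbf{Conclusion}: The exact low-energy exchange between two excitons favors opposite spins at every layer separation and mass ratio. Increasing $d$ unbinds the biexciton, but it does not polarize the dilute condensate, which stays dark and has the polarization energy (\ref{Ep}). This replaces the switch predicted in Ref.~\cite{CCAD} and removes the large-dipole gray phase of Ref.~\cite{Shiau} from the dilute regime.

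Equations (\ref{main})--(\ref{split}) are exact for four carriers, and Eqs.~(\ref{gap}) and (\ref{nogray}) are exact for the boson model at any density. The link between them is the usual low-density expansion, which we have not turned into a mathematical theorem for the many-carrier Coulomb system. The range of splittings allowed by Eq.~(\ref{split}) depends on $d$, and we have not computed $a_S$ and $a_T$ numerically. A polarized or gray condensate must therefore rely on something outside these assumptions, such as exchanges among three or more excitons, a large splitting, spin-orbit coupling, a magnetic field, or a departure from equilibrium.

\end{document}
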